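\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem,dsfont,hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\ind}{\mathds{1}}
\newcommand{\hh}{\mathrm{h}}
\newcommand{\ii}{\mathrm{i}}
\allowdisplaybreaks

\title[A complete invariant for maps of Farey type]{A complete isomorphism invariant for intermittent maps of Farey type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The iterates of the Perron--Frobenius operator of the Farey map converge to equilibrium once they are multiplied by the wandering rate $\ln(n)$. We determine how much of the dynamics this sequence encodes. Consider two infinite measure preserving maps with Gibbs--Markov first return maps, one of which has a wandering rate satisfying $\sum_n n(w_{n+1}/w_n-1)^2<\infty$. We prove that their natural extensions are isomorphic if and only if the ratio of their wandering rates has bounded variation and converges to the ratio of their Krengel entropies. The return time distributions need not be regularly varying or locally smooth. In particular, we find the entire isomorphism class of the Farey map among such maps and among null recurrent Markov shifts.
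\end{abstract}

\maketitle

\section{Introduction}

For a mixing, uniformly expanding interval map, convergence to equilibrium leads to a complete description of the measurable dynamics. The natural extension is a Bernoulli shift \cite{Bow}, so by Ornstein's theorem \cite{Or} it is determined by its entropy. This applies to the maps $T_r$, $0\leq r<1$, which interpolate between the tent map $T_0$ and the Farey map
\[
T_1(x)=\frac{x}{1-x}\quad(0\leq x\leq 1/2),\qquad T_1(x)=\frac{1-x}{x}\quad(1/2<x\leq 1).
\]
At $r=1$ the fixed point at zero becomes indifferent and the invariant measure $\mathrm{d}x/x$ is infinite. Convergence to equilibrium survives in a renormalised form \cite{Th00,MT,Go}. For the Perron--Frobenius operator $\mathcal{P}_1$ of $T_1$ it reads
\begin{equation}\label{eq:equilibrium}
\lim_{n\to\infty}\ln(n)\cdot\mathcal{P}_1^n(f)(x)=\frac1x\int_0^1 f(y)\,\mathrm{d}y .
\end{equation}
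Kautzsch, Kesseb\"ohmer and Samuel \cite{KKS} studied the whole family $T_r$ and extended \eqref{eq:equilibrium} to observables with singularities. As they point out, the factor $\ln(n)$ is the wandering rate of $T_1$. Here we ask what replaces Ornstein's classification at $r=1$, and what part the wandering rate plays in it.

The classical invariants in infinite measure are the entropy of Krengel \cite{Kr}, the asymptotic type of Aaronson \cite{A77}, and the asymptotic class of the wandering rate, introduced by Thaler \cite{Th83}. They serve to show that systems are different. Results in the other direction are scarce. Aaronson and Keane \cite{AK} combined an equivalence relation for renewal sequences with relative isomorphism theory to construct isomorphisms between Markov shifts, notably recurrent random walks. Their work was extended by Aaronson, Liggett and Picco \cite{ALP}. More recently Kalle, Langeveld, Maggioni and Munday \cite{KLMM} found continued fraction maps which share all the classical invariants but are not isomorphic. Their argument concerns the non-invertible maps, and as in finite measure one should pass to natural extensions before expecting a classification. We know of no complete invariant in the literature for the natural extension of the Farey map.

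Our main results, Theorems~\ref{thm:similar} and~\ref{thm:iso}, give one. They apply to maps with a Gibbs--Markov first return map, and we say that such a map is \emph{of Farey type} if its wandering rate satisfies $\sum_n n(w_{n+1}/w_n-1)^2<\infty$. If $T$ is of Farey type and $T'$ is arbitrary, then the natural extensions are isomorphic precisely when
\[
\sum_{n\geq1}\left|\frac{w'_{n+1}}{w_{n+1}}-\frac{w'_n}{w_n}\right|<\infty
\qquad\text{and}\qquad
\lim_{n\to\infty}\frac{w'_n}{w_n}=\frac{\hh(T')}{\hh(T)},
\]
where $\hh$ denotes Krengel entropy. The first condition alone characterises the existence of a common extension. Together with an inequality in place of the second, it characterises when one system is a factor of the other. Thus the normalising sequence in \eqref{eq:equilibrium} and the entropy do determine the system, provided that the sequence is known up to a ratio of bounded variation. The same condition is both necessary and sufficient, however irregular the return times are.

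The proof of sufficiency has three steps. Two renewal processes whose Green functions differ by a unit of the Wiener algebra can be stopped so that they renew together. For this we run two filling schemes, in the sense of Rost \cite{Ro}, against each other. Next, the regeneration technique of Lalley \cite{La} and of Comets, Fern\'andez and Ferrari \cite{CFF} replaces a Gibbs--Markov map by a renewal process. Both steps use auxiliary randomness, which we finally remove with the theorems of Thouvenot \cite{Tho75} and Austin \cite{Au}. The use of relative Ornstein theory in infinite measure goes back to \cite{AK}; see also Meyerovitch \cite{Me}.

For necessity we must handle an arbitrary measurable isomorphism. We show that \emph{every} subset of positive measure of a renewal set of Farey type, in any extension, has the same wandering rate up to bounded variation. The errors at different scales turn out to be square summable, and the Farey type condition makes their total effect summable.

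\subsection{Outline}
Section~\ref{sec:def} contains the definitions and Section~\ref{sec:main} the results. Section~\ref{sec:prelim} develops the tools: regeneration, estimates in the Wiener algebra, and wandering rates of subsets. The main results are proved in Section~\ref{sec:proofs}. The proof of the cancellation result, Proposition~\ref{prop:cancel}, is deferred to Section~\ref{sec:cancel}.

\subsection{Notation}
We identify a sequence $(a_n)_{n\geq0}$ with the power series $a(z)=\sum_n a_nz^n$. The Wiener algebra $\W$ consists of the series with $\|a\|\coloneqq\sum_n|a_n|<\infty$. By Wiener's lemma, $a$ is invertible in $\W$ if it has no zero in the closed unit disc. A sequence has \emph{bounded variation} if $\sum_n|a_{n+1}-a_n|<\infty$. The letter $C$ denotes constants which may change from line to line. Sets and maps are considered modulo null sets.

\section{Central definitions}\label{sec:def}

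A \emph{system} $X=(X,\mu,S)$ is an invertible, conservative, ergodic, measure preserving transformation of a standard $\sigma$-finite measure space. We put $cX\coloneqq(X,c\mu,S)$. A \emph{factor map} $\pi\colon X\to X'$ is an equivariant map with $\pi_*\mu=c\mu'$ for some $c\in(0,\infty)$, and an \emph{isomorphism} is an invertible factor map. Two systems are \emph{similar} if they are factors of a common system.

If $0<\mu(A)<\infty$, then $\varphi_A$ denotes the first return time to $A$ and $X_A$ the induced system with normalised measure. The system $X$ is the Kakutani tower over $X_A$ with height $\varphi_A$. The \emph{Krengel entropy} $\hh(X)\coloneqq\mu(A)\,\hh(X_A)$ does not depend on $A$ \cite{Kr}.

Let $B$ be the shift on $[0,1]^{\mathbb{Z}}$ with the product of Lebesgue measures. We write $X\approx X'$ if there is a measure preserving isomorphism from $X\times B$ to $X'\times B$. If $X\approx cX'$ for some $c$, we call the systems \emph{stably isomorphic}.

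\begin{definition}
Let $T$ be a conservative, ergodic, possibly non-invertible map preserving an infinite $\sigma$-finite measure $\mu$. Let $0<\mu(Y)<\infty$, and let $\varphi$ and $F$ be the first return time and first return map of $Y$. We call $T$ a \emph{Gibbs--Markov tower} with base $Y$ if there is a countable partition $\mathcal{A}$ of $Y$ with the following properties.
\begin{enumerate}[label=(G\arabic*)]
\item On each element of $\mathcal{A}$ the function $\varphi$ is constant and $F$ is a non-singular bijection onto $Y$. Itineraries under $F$ separate points.
\item There is $\vartheta\in(0,1)$ such that $J\coloneqq\mathrm{d}\mu/\mathrm{d}(\mu\circ F)$ satisfies $|\ln J(x)-\ln J(y)|\leq C\vartheta^k$ whenever the itineraries of $x$ and $y$ agree in the first $k\geq1$ places.
\item The values of $\varphi$ have greatest common divisor one, and $\mathcal{A}$ has finite entropy.
\end{enumerate}
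\end{definition}

The natural extension $\overline{T}$ is the Kakutani tower, with height $\varphi$, over the two-sided itinerary process. Its entropy $\hh(T)\coloneqq\hh(\overline T)$ is positive and finite. Every irreducible, aperiodic, null recurrent Markov shift of finite Krengel entropy is such a tower: take for $Y$ a state and for $\mathcal{A}$ the first return loops.

The \emph{tails}, the \emph{wandering rate} and its \emph{relative increments} are
\[
t_n\coloneqq\mu(Y\cap\{\varphi>n\}),\qquad
w_n\coloneqq\mu\Big(\bigcup_{k=0}^{n-1}T^{-k}Y\Big)=\sum_{k=0}^{n-1}t_k,\qquad
\varepsilon_n\coloneqq\frac{t_n}{w_n}=\frac{w_{n+1}}{w_n}-1 .
\]
The same definitions apply to any set of finite positive measure in a system. Primes indicate the quantities belonging to a second map.

\begin{definition}
A Gibbs--Markov tower is \emph{of Farey type} if
\begin{equation}\tag{F}\label{eq:F}
\sum_{n\geq1}n\,\varepsilon_n^2<\infty .
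\end{equation}
\end{definition}

Condition \eqref{eq:F} holds whenever $t_n$ lies between two positive multiples of $(\ln n)^{\gamma}/n$ for some $\gamma\geq-1$. It has appeared before in a different context, namely strong laws for trimmed sums \cite{AN}. The Farey map has base $Y=[1/2,1]$, and its first return map is conjugate to the Gauss map. With $\mathrm{d}\mu=\mathrm{d}x/x$ one has $w_n=\ln(n+1)$ and $\hh(T_1)=\pi^2/6$, so $T_1$ is of Farey type.

For a probability distribution $p$ on $\mathbb{N}$, the \emph{renewal shift} $Z_p$ is the Kakutani tower, with height $\varphi_0$, over an independent sequence $(\varphi_i)_{i\in\mathbb{Z}}$ with law $p$. Its base has measure one, and its tails satisfy $t(z)=(1-p(z))/(1-z)$. We call $p$ \emph{aperiodic} if its support has greatest common divisor one. In that case $p(z)\neq1$ for $|z|\leq1$, $z\neq1$. If all $p_n$ are positive, $Z_p$ is the natural extension of the \emph{$\alpha$-Farey map} with tails $t_n$ \cite{KMS}. This is the piecewise affine map sending $(t_1,1]$ onto $[0,1)$ and $(t_{n+1},t_n]$ onto $(t_n,t_{n-1}]$.

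\section{Main results}\label{sec:main}

\subsection{Maps of Farey type}

\begin{theorem}\label{thm:similar}
Let $T$ and $T'$ be Gibbs--Markov towers, with $T$ of Farey type. The following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item $\overline{T}$ and $\overline{T'}$ are similar.
\item $\overline{T}$ and $\overline{T'}$ are stably isomorphic.
\item The sequence $w'_n/w_n$ has bounded variation and a positive limit.
\item The series $t'(z)/t(z)$ belongs to $\W$ and does not vanish at $z=1$.
\end{enumerate}
If they hold, then $T'$ is also of Farey type.
\end{theorem}

\begin{theorem}\label{thm:iso}
Let $T$ and $T'$ be Gibbs--Markov towers, with $T$ of Farey type.
\begin{enumerate}[label=(\alph*)]
\item $\overline{T}$ and $\overline{T'}$ are isomorphic if and only if $w'_n/w_n$ has bounded variation and its limit equals $\hh(T')/\hh(T)$.
\item $\overline{T'}$ is a factor of $\overline{T}$ if and only if $w'_n/w_n$ has bounded variation and its limit is at least $\hh(T')/\hh(T)$.
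\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:farey}
Let $T$ be a Gibbs--Markov tower.
\begin{enumerate}[label=(\alph*)]
\item $\overline{T}$ is isomorphic to the natural extension of the Farey map if and only if $w_n/\ln(n+1)$ has bounded variation and converges to $6\,\hh(T)/\pi^2$.
\item Suppose that $\sum_{n\geq2}|t_n-c/n|/\ln(n)<\infty$ for some $c>0$. Then $\overline T$ is isomorphic to the natural extension of the $\alpha$-Farey map with tails $s/(n+s)$, for some $s>0$. Among towers with this property, $\hh(T)/c$ is a complete invariant.
\item Suppose that, for some $c,\gamma>0$ and all large $n$,
\[
t_n=\frac cn\left(1+\frac{\sin(\ln n)}{(\ln\ln n)^{\gamma}}\right).
\]
Then $\overline T$ is similar to the natural extension of the Farey map if and only if $\gamma>1$.
\end{enumerate}
\end{corollary}

\begin{remark}
Part (b) applies to the Farey map. It also applies to every interval map with two full $C^2$ branches such that $|T'|>1$ away from zero and $T(x)=x+ax^2+O(x^{2+\delta})$ with $a,\delta>0$. For such a map it is standard that the first return map to the domain of the second branch is Gibbs--Markov with a Lipschitz invariant density, and that $t_n=c/n+O(n^{-1-\delta'})$ for some $\delta'>0$; see \cite{Th83,MT}. Part (c) shows how delicate the invariant is. For every $\gamma$ one has $w_n=c\ln(n)+\mathrm{const}+o(1)$, and the operator renewal theorem \cite[Theorem~2.1]{MT} gives convergence to equilibrium at the same rate as in \eqref{eq:equilibrium}.
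\end{remark}

\subsection{Renewal shifts with arbitrary tails}

The construction behind Theorem~\ref{thm:similar} needs no assumption on the tails.

\begin{theorem}\label{thm:wiener}
Let $p$ and $p'$ be aperiodic distributions on $\mathbb{N}$. If $\kappa\coloneqq(1-p')/(1-p)$ belongs to $\W$ and $\kappa(1)\neq0$, then $Z_p\approx\kappa(1)^{-1}Z_{p'}$.
\end{theorem}

\begin{remark}
We prove the converse of Theorem~\ref{thm:wiener} only under \eqref{eq:F}. We do not know whether it holds for tails of order $n^{-\beta}$ with $\beta<1$.
\end{remark}

\section{Preliminaries}\label{sec:prelim}

\subsection{The Farey type condition}

Let $(t_n)$ and $(t'_n)$ be positive non-increasing sequences with divergent sums. Then $\varepsilon_n$ is non-increasing and $\varepsilon_n\leq1/n$.

\begin{lemma}\label{lem:basic}\mbox{}
\begin{enumerate}
\item The ratio $w'_n/w_n$ has bounded variation and a positive limit if and only if $\sum_n|\varepsilon_n-\varepsilon_n'|<\infty$.
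\item Condition \eqref{eq:F} is equivalent to $(2^j\varepsilon_{2^j})_j\in\ell^2$. It passes from $\varepsilon$ to $\varepsilon'$ if $\varepsilon'_n=O(\varepsilon_n)$, and also if $\sum_n|\varepsilon_n-\varepsilon_n'|<\infty$.
\item The sequence $w$ is slowly varying if and only if $n\varepsilon_n\to0$, and this holds under \eqref{eq:F}. In that case, for each $\delta>0$ and all $m\leq n$,
\begin{equation}\label{eq:potter}
\frac{w_n}{w_m}\leq C_\delta\Big(\frac nm\Big)^{\delta},\qquad \sum_{k=1}^n\frac1{w_k}\leq\frac{Cn}{w_n},\qquad\sum_{k\geq1}\frac{t_k}{k}<\infty .
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The increments of $\ln(w'_n/w_n)$ are $\ln(1+\varepsilon'_n)-\ln(1+\varepsilon_n)$, which gives (1). By monotonicity, the block sum $\sum_{2^j\leq n<2^{j+1}}\varepsilon_n$ lies between $2^j\varepsilon_{2^{j+1}}$ and $2^j\varepsilon_{2^j}$. So \eqref{eq:F}, square summability of $2^j\varepsilon_{2^j}$, and square summability of the block sums are all equivalent. This gives (2). The first claim in (3) follows from $nt_{2n}\leq w_{2n}-w_n\leq nt_n$. The first estimate in \eqref{eq:potter} is Potter's bound \cite[Theorem~1.5.6]{BGT}. The other two follow from it and from $t_k\leq w_k/k$.
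\end{proof}

\subsection{Independent blocks and regeneration}

All non-atomic standard probability spaces are isomorphic. We use two consequences of this.
\begin{enumerate}[label=(P\arabic*)]
\item The system induced by $X\times B$ on $A\times[0,1]^{\mathbb{Z}}$ is isomorphic, over $X_A$, to $X_A\times B$. Indeed, the labels met during one excursion can be packed into a single label. In particular $X\times B$ is a system.
\item Let $(\zeta_i)_{i\in\mathbb{Z}}$ be independent with a common non-atomic law, and let $H=H(\zeta_0)\in\mathbb{N}$ have law $q$. Then the tower over $(\zeta_i)$ with height $H$ is isomorphic to $Z_q\times B$. Indeed, $\zeta_0$ can be recoded as $H$ together with an independent uniform label, and (P1) applies.
\end{enumerate}

\begin{lemma}\label{lem:blocks}
Let $(\zeta_i)_{i\in\mathbb{Z}}$ be independent and identically distributed. Let $\tau\in\mathbb{N}$ be such that $\{\tau=j\}$ is determined by $\zeta_0,\dots,\zeta_{j-1}$, and let $\tau_k$ be $\tau$ evaluated on $(\zeta_{k+i})_{i\geq0}$. Suppose that
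\begin{equation}\label{eq:cut}
\PP(k+\tau_k\leq0\text{ for all }k<0)>0 .
\end{equation}
Then there is an event $K$ of probability $1/\EE\tau$ whose first return time under the shift is $\tau$. The system induced on $K$ is the shift on independent blocks, each distributed as $(\zeta_0,\dots,\zeta_{\tau-1})$.
\end{lemma}

\begin{proof}
Call $n$ a cut if $k+\tau_k\leq n$ for all $k<n$. By ergodicity there are infinitely many cuts in both directions. The chain obtained by iterating $k\mapsto k+\tau_k$ passes through every cut to the right of its starting point. Hence the chains started at cuts fit together into one bi-infinite chain. Let $K$ be the event that this chain contains $0$.

Equivalently, $K$ is the event that the chain started at $k$ visits $0$ for all sufficiently negative $k$. So $K$ is determined by $(\zeta_i)_{i<0}$. Given $K$, the blocks to the right of $0$ are therefore independent with the stated law. Since $\PP(\,\cdot\mid K)$ is invariant under the induced map, the same holds for the two-sided sequence of blocks. Kac's formula gives $\PP(K)\,\EE\tau=1$.
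\end{proof}

\begin{proposition}\label{prop:regen}
Let $T$ be a Gibbs--Markov tower with $\mu(Y)=1$, and let $p$ be the law of $\varphi$. There are a distribution $q$ on $\mathbb{N}$ and constants $m\geq1$ and $\lambda_0>0$ such that $\overline T\approx m^{-1}Z_q$ and the following hold.
\begin{enumerate}
\item We have $q_n\geq\lambda_0p_n$ for all $n$, and the wandering rate $w^q$ of $Z_q$ satisfies $w^q_n\leq mw_n$.
\item There are $r_{ab}\in\W$ with $\|r_{ab}\|\leq Cp_ap_b$ such that
\begin{equation}\label{eq:second}
1-q(z)=m\,(1-p(z))-\sum_{a,b\geq1}r_{ab}(z)(1-z^a)(1-z^b).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
Let $(x_i)_{i\in\mathbb{Z}}$ be the itinerary process and $\varphi_i\coloneqq\varphi(x_i)$. For $A\in\mathcal{A}$ and $0\leq\ell\leq\infty$ put $g_\ell(A)\coloneqq\PP(x_0=A\mid x_1,\dots,x_\ell)$. Then $g_\infty(A)$ is the value of $J$ at the point with itinerary $A,x_1,x_2,\dots$, and $g_\ell(A)$ is its average over a cylinder of length $\ell$. By (G2) there is $C_0\geq1$ with
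\[
C_0^{-1}g_0\leq g_\ell\leq C_0\,g_0,\qquad |g_\ell-g_{\ell-1}|\leq C_0\vartheta^\ell g_0 .
\]
Choose $N\geq1$ with $\sum_{\ell>N}C_0\vartheta^\ell\leq1/(4C_0)$. Put $\lambda_0\coloneqq1/(4C_0)$, $\lambda_\ell\coloneqq0$ for $0<\ell<N$, and $\lambda_\ell\coloneqq C_0\vartheta^\ell$ for $\ell>N$. Choose $\lambda_N$ so that $\sum_\ell\lambda_\ell=1$. Define
\[
\pi_0\coloneqq g_0,\qquad
\pi_N\coloneqq\frac{g_N-(1-\lambda_N)g_0}{\lambda_N},\qquad
\pi_\ell\coloneqq g_0+\frac{g_\ell-g_{\ell-1}}{\lambda_\ell}\quad(\ell>N).
\]
Each $\pi_\ell$ is a probability vector on $\mathcal{A}$ depending only on $x_1,\dots,x_\ell$. Moreover,
\begin{equation}\label{eq:mixture}
\pi_\ell\leq2C_0\,g_0\qquad\text{and}\qquad g_\infty=\sum_\ell\lambda_\ell\pi_\ell .
\end{equation}

\emph{Recoding.} Let $Q$ be the law of a pair $\zeta=(L,V)$, where $L$ has law $\lambda$ and $V$ is independent and uniform on $[0,1]$. Let $\Phi(\zeta;x_1,x_2,\dots)\in\mathcal{A}$ be the symbol obtained by using $V$ to sample from $\pi_L$. By \eqref{eq:mixture} it has law $g_\infty$ under $Q$.

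Now attach independent uniform labels $\omega_i$ to the process $(x_i)$. Recode $\omega_i$ invertibly, by a rule depending on $x_i,x_{i+1},\dots$, as a variable $\zeta_i=(L_i,V_i)$ whose law given $x$ is $Q$ conditioned on $\Phi(\,\cdot\,;x_{i+1},x_{i+2},\dots)=x_i$. Given $(x_i,\zeta_i)_{i\geq1}$, the symbol $x_0$ has law $g_\infty$, and hence $\zeta_0$ has law $Q$. So the $\zeta_i$ are independent with law $Q$, and $x_i$ is a function of $\zeta_i,x_{i+1},\dots,x_{i+L_i}$.

Put
\[
\tau\coloneqq\min\{j\geq1\colon i+L_i<j\text{ for all }0\leq i<j\}.
\]
Let $u_j\coloneqq\prod_{k=0}^{j-1}\PP(L\leq k)$. This converges exponentially fast to some $u_\infty>0$. With probability $u_\infty$ we have $i+L_i<0$ for all $i<0$. It follows that $\tau$ is almost surely finite and that \eqref{eq:cut} holds. The symbols $x_0,\dots,x_{\tau-1}$ can be computed from right to left from the block $(\zeta_0,\dots,\zeta_{\tau-1})$. In particular $(\zeta_i)$ determines $(x_i,\omega_i)$. By (P1), Lemma~\ref{lem:blocks} and (P2), we obtain $\overline T\approx m^{-1}Z_q$, where $m\coloneqq\EE\tau$ and $q$ is the law of $H\coloneqq\varphi_0+\dots+\varphi_{\tau-1}$.

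\emph{Estimates.} The chain started at $0$ visits $j$ with probability $u_j$. So $\Gamma(z)\coloneqq\sum_j\PP(\tau>j)z^j$ satisfies
\[
1/\Gamma(z)=u_\infty+(1-z)\sum_{j\geq0}(u_j-u_\infty)z^j .
\]
Hence $\Gamma$ is analytic at $z=1$, and $\EE\tau^2<\infty$.

If $L_0=0$, then $\tau=1$ and $x_0$ is sampled from $g_0$. Thus $q\geq\lambda_0p$. Kac's formula gives $\EE\sum_{i<\tau}\psi(\varphi_i)=m\int_Y\psi(\varphi)\,\mathrm{d}\mu$ for bounded $\psi$. With $\psi=\min(\,\cdot\,,n)$ this yields $w_n^q=\EE\min(H,n)\leq mw_n$. Finally, take expectations in the identity
\[
1-z^H=\sum_{i<\tau}(1-z^{\varphi_i})-\sum_{i<j<\tau}(1-z^{\varphi_i})\,z^{\varphi_{i+1}+\dots+\varphi_{j-1}}\,(1-z^{\varphi_j}).
\]
This gives \eqref{eq:second} with $\|r_{ab}\|=\EE\,\#\{0\leq i<j<\tau\colon\varphi_i=a,\ \varphi_j=b\}$. Condition on all the $L_i$, which determine $\tau$, and reveal the symbols from right to left. By \eqref{eq:mixture}, $\|r_{ab}\|\leq4C_0^2\,p_ap_b\,\EE\tau^2$.
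\end{proof}

\subsection{Estimates in the Wiener algebra}

The first part of the next proof adapts the argument for Bernstein's theorem on absolutely convergent Fourier series. Throughout we write $W_j\coloneqq w_{2^j}$.

\begin{proposition}\label{prop:v}
Let $p$ be aperiodic with infinite mean and slowly varying wandering rate. Then $v\coloneqq1/t$ belongs to $\W$ and $v(1)=0$. For all $M\in\mathbb{N}$ and $e\in\W$,
\begin{equation}\label{eq:v}
\sum_{n\geq M}|v_n|\leq\frac{C}{w_M}
\qquad\text{and}\qquad
\|ev\|\leq\frac{C}{w_M}\big(\|e\|+M\|(1-z)e\|\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $|z|\leq1$, $z\neq1$, and put $N\coloneqq\lceil1/|1-z|\rceil$. Summation by parts and $nt_n=o(w_n)$ give
\[
|t(z)-w_N|\leq|1-z|\sum_{n<N}nt_n+\frac{2t_N}{|1-z|}=o(w_N)\qquad(z\to1).
\]
By aperiodicity $t$ has no zeros. So $v$ is continuous on the closed disc, $v(1)=0$ and $|v(z)|\leq C/w_N$.

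Fix $j\geq0$. For a power series $a$ put $\Delta a(\theta)\coloneqq a(e^{\ii(\theta+2^{-j})})-a(e^{\ii\theta})$, where $|\theta|\leq\pi$. Let $\varrho(\theta)\coloneqq(1+2^j|\theta|)^{1/4}$. By \eqref{eq:potter} with $\delta=1/8$,
\[
|\Delta v|\leq CW_j^{-2}\,\varrho\,|\Delta t| .
\]
Let $t^{(l)}$ be the part of $t$ with indices in $[2^l,2^{l+1})$, and put $b_l\coloneqq2^lt_{2^l}$. We have $\Delta t=\sum_{l\geq0}\Delta t^{(l)}$ and
\[
\int_{-\pi}^{\pi}\min(2^l,|\theta|^{-1})^2\varrho(\theta)^2\,\mathrm{d}\theta\leq C\,2^l(1+2^{j-l})^{1/2}.
\]
If $l\leq j$, the coefficient sequence of $\Delta t^{(l)}$ has supremum and total variation at most $Ct_{2^l}2^{l-j}$. Hence $|\Delta t^{(l)}(\theta)|\leq Ct_{2^l}2^{l-j}\min(2^l,|\theta|^{-1})$. If $l>j$, we bound the two terms of $\Delta t^{(l)}$ separately, using $|t^{(l)}(e^{\ii\theta})|\leq Ct_{2^l}\min(2^l,|\theta|^{-1})$. A shift by $2^{-j}$ changes $\varrho$ only by a bounded factor. In both cases
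\[
\|\varrho\,\Delta t^{(l)}\|_{L^2}\leq C\,2^{-j/2}\,b_l\,2^{-|l-j|/4}.
\]
For $2^j\leq n<2^{j+1}$ the quantity $|e^{\ii n2^{-j}}-1|$ is bounded away from zero. The Cauchy--Schwarz inequality, Parseval's identity and \eqref{eq:potter} now give
\[
\sum_{2^j\leq n<2^{j+1}}|v_n|\leq C2^{j/2}\|\Delta v\|_{L^2}
\leq\frac{C}{W_j^2}\sum_{l\geq0}b_l2^{-|l-j|/4}
\leq C\sum_{l\geq0}\frac{b_l}{W_l^2}\,2^{-|l-j|/8}.
\]
We have $b_l\leq W_l$, and $b_l\leq2(W_l-W_{l-1})$ for $l\geq1$. Summing over $j\geq j_0\geq1$ therefore gives at most
\[
C\sum_{l\geq j_0}\Big(\frac1{W_{l-1}}-\frac1{W_l}\Big)+C\sum_{l<j_0}\frac{2^{-(j_0-l)/8}}{W_l}\leq\frac{C}{W_{j_0}}.
\]
This proves the first estimate in \eqref{eq:v}. With \eqref{eq:potter} it implies $\sum_n|v_n|\min(n,M)\leq CM/w_M$. Since $v(1)=0$, we have $ev=\sum_nv_n(z^n-1)e$. The second estimate follows from $\|(z^n-1)e\|\leq\min(n\|(1-z)e\|,2\|e\|)$.
\end{proof}

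\begin{proposition}\label{prop:bvwiener}
Let $p$ and $p'$ have infinite mean, with $p$ aperiodic and satisfying \eqref{eq:F}. If $w'_n/w_n$ has bounded variation and limit $c>0$, then $t'/t$ belongs to $\W$ and takes the value $c$ at $z=1$.
\end{proposition}

\begin{proof}
Put $\rho_n\coloneqq w'_{n+1}/w_{n+1}$. Then $t'_n=\rho_nt_n+e_n$, where $e_0=0$ and $e_n=w_n(\rho_n-\rho_{n-1})$. Let $t^{<k}$ be the part of $t$ with indices below $k$, and let $e^{(j)}$ be the part of $e$ with indices in $[2^j,2^{j+1})$. Then
\begin{equation}\label{eq:expand}
t'v=c+\sum_{k\geq1}(\rho_{k-1}-\rho_k)\,t^{<k}v+\sum_{j\geq0}e^{(j)}v .
\end{equation}
Every term of the two series vanishes at $z=1$. So it suffices to show that both converge absolutely in $\W$.

For the first series we show that $\|t^{<k}v\|$ is bounded. As $tv=1$, the coefficients of index below $k$ contribute $1$. To estimate the others, split $t^{<k}$ at the index $k/2$. The lower part contributes at most $w_k\sum_{n>k/2}|v_n|\leq C$. The upper part $a$ satisfies $\|a\|\leq w_k$ and $\|(1-z)a\|\leq4w_k/k$. So $\|av\|\leq C$ by \eqref{eq:v} with $M=k$.

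For the second series, note that $\sum_j\|e^{(j)}\|/W_j<\infty$, because $\rho$ has bounded variation. By Lemma~\ref{lem:basic} the sequence $\eta_j\coloneqq2^j(\varepsilon_{2^j}+\varepsilon'_{2^j})$ is square summable. Hence so is $\widetilde\eta_j\coloneqq\sum_l\eta_l2^{-|j-l|/2}$. Since $e_n=t'_n-\rho_nt_n$ and the tails are monotone,
\[
\|(1-z)e^{(j)}\|\leq C(t_{2^j}+t'_{2^j})\leq C\,2^{-j}W_j\,\eta_j .
\]
Let $d$ be the integer with $2^{-d}\leq\widetilde\eta_j<2^{1-d}$. As $\eta_02^{-j/2}\leq\widetilde\eta_j\to0$, we have $0\leq d\leq j$ for large $j$. Moreover,
\[
\ln\frac{W_j}{W_{j-d}}\leq\sum_{l=j-d}^{j-1}\eta_l\leq C\,\widetilde\eta_j\,2^{d/2}\leq C .
\]
So \eqref{eq:v} with $M=2^{j-d}$ gives $\|e^{(j)}v\|\leq C\|e^{(j)}\|/W_j+C\widetilde\eta_j\eta_j$, which is summable in $j$.
\end{proof}

\subsection{Wandering rates of subsets}

In this subsection $Y$ is a set of finite positive measure in a system of infinite measure, and the successive return times to $Y$ are independent. We let $K\subset Y$ be \emph{any} set of positive measure, and mark its quantities with a superscript $K$. The relation $w^K_n\sim w_n$ below is classical in this setting \cite{Th83,A97}. What we need is the refinement in part (2).

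\begin{proposition}\label{prop:subset}\mbox{}
\begin{enumerate}
\item We have $t^K_n\geq(1-o(1))\,t_n$ and $w_n^K\sim w_n$.
\item If $Y$ satisfies \eqref{eq:F}, then $\sum_n|\varepsilon^K_n-\varepsilon_n|<\infty$.
\end{enumerate}
\end{proposition}

Normalise so that $\PP\coloneqq\mu|_Y$ is a probability measure. Let $F$ be the first return map, and put $\varphi_i\coloneqq\varphi\circ F^i$. Cut each $F$-orbit between $F^iy$ and $F^{i+1}y$ whenever $\varphi_i(y)>m$. We call the resulting finite pieces \emph{$m$-clusters}. A set is \emph{$m$-saturated} if it is a union of $m$-clusters.

\begin{lemma}\label{lem:cov}
Let $m\geq n$ and $t_n\leq1/2$, and let $D$ be $m$-saturated. Let $\psi\colon\mathbb{N}\to\mathbb{R}$ be constant on $(n,\infty)$, and let $\sigma^2$ be the variance of $\psi(\varphi)$. Then
\[
|\operatorname{Cov}(\ind_D,\psi(\varphi))|\leq5\sigma\sqrt{t_m\PP(D)} .
\]
\end{lemma}

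\begin{proof}
Put $\xi_i\coloneqq\psi(\varphi_i)-\EE\psi(\varphi)$, and let $\xi_*$ be the value of $\xi_0$ on $\{\varphi>n\}$. Then $t_m\xi_*^2\leq\sigma^2$. Let $\PP^0\coloneqq\PP(\,\cdot\mid\varphi_{-1}>m)$ be the law of the first point of an $m$-cluster. Under $\PP^0$ the size $\ell$ of the cluster is geometric with mean $1/t_m$. With $\Sigma\coloneqq\xi_0+\dots+\xi_{\ell-2}$, Kac's formula gives
\[
\PP(D)=t_m\EE^0[\ind_D\ell],\qquad \EE[\ind_D\xi_0]=t_m\EE^0[\ind_D(\Sigma+\xi_*)].
\]
Given $\ell$, the terms of $\Sigma$ are independent. They have mean $-t_m\xi_*/(1-t_m)$ and second moment at most $2\sigma^2$. Hence
\[
\EE^0[\Sigma^2/\ell]\leq2\sigma^2+4t_m^2\xi_*^2\,\EE^0\ell\leq6\sigma^2 .
\]
By the Cauchy--Schwarz inequality, $t_m\EE^0[\ind_D|\Sigma|]\leq\sigma\sqrt{6t_m\PP(D)}$.

For any $x>0$ we also have
\[
\PP^0(D)\leq\PP^0(\ell\leq x)+\EE^0[\ind_D\ell]/x\leq xt_m+\PP(D)/(xt_m).
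\]
Optimising gives $\PP^0(D)\leq2\sqrt{\PP(D)}$. So $t_m|\xi_*|\PP^0(D)\leq2\sigma\sqrt{t_m\PP(D)}$, and $\sqrt6+2<5$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:subset}]
Let $D_n$ be the union of the $n$-clusters which miss $K$, and put $P_n\coloneqq\PP(D_n)$. The sets $D_n$ decrease, and $P_n\to0$ by ergodicity. For $k\geq1$ let $m_k$ be the least $n$ with $t_n\leq2^{-k}$, and define
\[
I_k\coloneqq[m_k,m_{k+1}),\qquad d_k\coloneqq P_{m_k}-P_{m_{k+1}},\qquad E_k\coloneqq8\sum_{i\geq k}2^{(k-i)/2}\sqrt{d_i}.
\]
Since $\sum_kd_k\leq1$, Young's inequality shows that $(E_k)\in\ell^2$.

Let $n\in I_k$. Split $D_n$ into the $n$-saturated set $D_n\setminus D_{m_{k+1}}$, which has measure at most $d_k$, and the $m_i$-saturated sets $D_{m_i}\setminus D_{m_{i+1}}$ for $i>k$. We have $t_{m_i}\leq2^{1+k-i}t_n$. So for $\psi$ as in Lemma~\ref{lem:cov},
\begin{equation}\label{eq:cov}
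|\operatorname{Cov}(\ind_{D_n},\psi(\varphi))|\leq\sigma\sqrt{t_n}\,E_k .
\end{equation}

If an $n$-cluster meets $K$, then its last point in $K$ has $\varphi_K>n$. Moving the last point of the cluster to that point is a measure preserving injection. Hence $t_n^K\geq\PP(\{\varphi>n\}\setminus D_n)$. With $\psi=\ind_{(n,\infty)}$ in \eqref{eq:cov} we obtain
\begin{equation}\label{eq:lower}
t_n^K\geq t_n(1-P_n-E_k).
\end{equation}
As $w_n^K\leq w_n$, this proves (1).

Next, for $y\in K$ consider the stretch of its $n$-cluster which starts at $y$ and stops just before the next point of $K$, or else at the end of the cluster. The sum of $\min(\varphi,n)$ over this stretch is at least $\min(\varphi_K(y),n)$. These stretches are disjoint and avoid $D_n$. Therefore
\[
w_n^K=\int_K\min(\varphi_K,n)\,\mathrm{d}\PP\leq\EE[\ind_{Y\setminus D_n}\min(\varphi,n)].
\]
For $\psi=\min(\,\cdot\,,n)$ we have $\sigma^2t_n\leq nw_nt_n\leq w_n^2$. So \eqref{eq:cov} gives
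\begin{equation}\label{eq:upper}
w_n^K\leq w_n(1-P_n+E_k).
\end{equation}
The term $P_n$ may tend to zero arbitrarily slowly, but it occurs in both \eqref{eq:lower} and \eqref{eq:upper}. Dividing, we find that for large $n$
\[
\varepsilon^K_n\geq\varepsilon_n(1-4E_k).
\]

Now assume \eqref{eq:F} and put $\alpha_k\coloneqq\sum_{n\in I_k}\varepsilon_n$. If $l\leq n$ both lie in $I_k$, then $t_l\leq2t_n$. By \eqref{eq:potter},
\[
\alpha_k^2\leq2\sum_{n\in I_k}\varepsilon_n\cdot2t_n\sum_{l\leq n}\frac1{w_l}\leq C\sum_{n\in I_k}n\varepsilon_n^2 .
\]
So $(\alpha_k)\in\ell^2$, and $\sum_k\alpha_kE_k<\infty$. Hence $\sum_n(\varepsilon_n-\varepsilon_n^K)^+<\infty$. This says that the negative increments of $\ln(w_n^K/w_n)$ are summable. That sequence converges by (1), so it has bounded variation. Lemma~\ref{lem:basic}(1) completes the proof.
\end{proof}

\begin{corollary}\label{cor:rigid}
Let $p$ and $p'$ have infinite mean, and let $p$ satisfy \eqref{eq:F}. If $Z_p$ and $c^{-1}Z_{p'}$ are measure preserving factors of one system, then $w'_n/w_n$ has bounded variation and limit $c$.
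\end{corollary}

\begin{proof}
Let $Y$ and $Y'$ be the preimages of the two bases. Their wandering rates are $w$ and $c^{-1}w'$. By ergodicity, after replacing $Y'$ by one of its iterates, $K\coloneqq Y\cap Y'$ has positive measure. Proposition~\ref{prop:subset} for $K\subset Y$ shows that $w^K\sim w$ and that $\varepsilon^K-\varepsilon$ is absolutely summable. So $K$ satisfies \eqref{eq:F}.

Part (1) of the same proposition for $K\subset Y'$ gives $w^K\sim c^{-1}w'$, and $\varepsilon'_n\leq2\varepsilon^K_n$ for large $n$. Hence $Y'$ satisfies \eqref{eq:F} as well. Part (2) now shows that $\varepsilon^K-\varepsilon'$ is absolutely summable, and Lemma~\ref{lem:basic}(1) applies.
\end{proof}

\subsection{Removing the auxiliary randomness}

Following \cite{AP}, a system is \emph{log lower bounded} if it has a set $Y$ of finite positive measure with $\int_Y\ln\varphi_Y\,\mathrm{d}\mu<\infty$. By \eqref{eq:potter}, towers of Farey type have this property.

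\begin{proposition}\label{prop:cancel}
Let $X$ and $X'$ be log lower bounded systems with $X\approx X'$ and $0<\hh(X')\leq\hh(X)<\infty$. Then $X'$ is a factor of $X$. If $\hh(X')=\hh(X)$, then the two systems are isomorphic.
\end{proposition}

\section{Proof of main results}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:wiener}}

Suppose first that $\|\kappa-1\|\leq1/3$. Put $\nu_0=\nu_0'=1$, and for $n\geq1$ define recursively
\begin{gather*}
a_n\coloneqq\sum_{k=1}^np_k\nu_{n-k},\qquad a'_n\coloneqq\sum_{k=1}^np'_k\nu'_{n-k},\qquad q_n\coloneqq\min(a_n,a'_n),\\
\nu_n\coloneqq a_n-q_n,\qquad\nu_n'\coloneqq a'_n-q_n .
\end{gather*}
As formal power series, $(1-p)\nu=1-q=(1-p')\nu'$. Hence $\nu-\nu'=(\kappa-1)\nu'$. For $n\geq1$ one of the non-negative numbers $\nu_n$ and $\nu_n'$ is zero, so $\nu_n+\nu'_n=|\nu_n-\nu_n'|$. Thus, for every $N$,
\[
\sum_{n=0}^N(\nu_n+\nu_n')\leq2+\frac13\sum_{n=0}^N\nu_n' .
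\]
It follows that $\nu'(1)\leq3/2$ and $\nu(1)\leq4/3$.

Run a walk from $0$ with independent steps $\varphi_0,\varphi_1,\dots$ of law $p$. On arrival at $n\geq1$, stop it with probability $q_n/a_n$. All these random decisions are taken using one uniform label $\omega_0$. By induction, the walk arrives at $n$ with probability $a_n$ and leaves $n$ with probability $\nu_n$. So the number of steps $\tau$ has mean $\nu(1)$, and the final position has law $q$.

Apply Lemma~\ref{lem:blocks} to $\zeta_i=(\varphi_i,\omega_i)$. Condition \eqref{eq:cut} holds because
\[
\sum_{k<0}\PP(k+\tau_k>0)=\EE\tau-1<1 .
\]
By (P2), $Z_p\approx\nu(1)^{-1}Z_q$. In the same way $Z_{p'}\approx\nu'(1)^{-1}Z_q$. Since $\nu(1)=\kappa(1)\nu'(1)$, the claim follows.

In general, put $p^s\coloneqq(1-s)p+sp'$ and $\kappa^s\coloneqq1-s+s\kappa$ for $s\in[0,1]$. Then $1-p^s=(1-p)\kappa^s$. As $p^s$ is aperiodic, $\kappa^s$ has no zero in the closed disc other than possibly $z=1$. Also $\kappa(1)>0$, because $\kappa$ is positive on $(0,1)$ and $\kappa(1)\neq0$. So $\kappa^s$ is a continuous path of invertible elements of $\W$. Choose $0=s_0<\dots<s_N=1$ with $\|\kappa^{s_{i+1}}/\kappa^{s_i}-1\|\leq1/3$ for all $i$, and apply the first case to each pair $p^{s_i},p^{s_{i+1}}$. \qed

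\subsection{Proof of Theorem~\ref{thm:similar}}

Rescaling the measures does not affect any of the statements. So we assume that $\mu(Y)=\mu'(Y')=1$, and let $p$ and $p'$ be the laws of the return times. We first show that the dependence between successive return times can be removed.

\begin{lemma}\label{lem:linear}
If a Gibbs--Markov tower with $\mu(Y)=1$ has a slowly varying wandering rate, then $\overline T\approx Z_p$.
\end{lemma}

\begin{proof}
Apply \eqref{eq:v} with $e=1+z+\dots+z^{a-1}$ and $M=a$. This gives
\[
\Big\|\frac{1-z^a}{1-p}\Big\|\leq\frac{Ca}{w_a}\leq\frac{C}{t_{a-1}} .
\]
Divide \eqref{eq:second} by $1-p$, and in each term use this bound for the smaller of $a$ and $b$. The norms of the terms sum to at most
\[
C\sum_a\sum_{b\geq a}\frac{p_ap_b}{t_{a-1}}=C\sum_ap_a<\infty ,
\]
and each term vanishes at $z=1$. Hence $(1-q)/(1-p)$ lies in $\W$ and has the value $m$ at $z=1$. Since $q\geq\lambda_0p$, the law $q$ is aperiodic. Theorem~\ref{thm:wiener} and Proposition~\ref{prop:regen} give $Z_p\approx m^{-1}Z_q\approx\overline T$.
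\end{proof}

In particular $\overline T\approx Z_p$ for our tower $T$ of Farey type. We prove the implications in a cycle.

\emph{(b) implies (a).} The system $\overline T\times B$ is a common extension.

\emph{(a) implies (c).} Let $X$ be a common extension of $\overline T$ and $\overline{T'}$. Let $q'$, $m'$ and $\lambda_0'$ be given by Proposition~\ref{prop:regen} for $T'$. Then $X\times B$ is a common extension of $Z_p$ and $Z_{q'}$. By Corollary~\ref{cor:rigid} and Lemma~\ref{lem:basic}, $q'$ satisfies \eqref{eq:F}.

By Proposition~\ref{prop:regen}(1), $\varepsilon'_n$ is at most $m'/\lambda'_0$ times the corresponding quantity for $q'$. So $T'$ is of Farey type, and $\overline{T'}\approx Z_{p'}$ by Lemma~\ref{lem:linear}. Thus $X\times B$ is a common extension of $Z_p$ and $Z_{p'}$, and Corollary~\ref{cor:rigid} gives (c).

\emph{(c) implies (d).} This is Proposition~\ref{prop:bvwiener}.

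\emph{(d) implies (b).} Let $c$ be the value of $t'/t=(1-p')/(1-p)$ at $z=1$. By Karamata's Tauberian theorem \cite[Corollary~1.7.3]{BGT}, $w'_n\sim cw_n$. So $w'$ is slowly varying. Lemma~\ref{lem:linear} and Theorem~\ref{thm:wiener} give
\begin{equation}\label{eq:stable}
\overline T\approx Z_p\approx c^{-1}Z_{p'}\approx c^{-1}\overline{T'},\qquad\text{where }c=\lim_{n\to\infty}\frac{w'_n}{w_n}.
\end{equation}
The last assertion of the theorem was obtained in the proof that (a) implies (c). \qed

\subsection{Proof of Theorem~\ref{thm:iso}}

Rescaling a measure multiplies the wandering rate and the entropy by the same factor. So we keep the normalisation above.

Suppose that $w'_n/w_n$ has bounded variation and limit $c\geq\hh(T')/\hh(T)$. Then \eqref{eq:stable} holds, and both towers are of Farey type, hence log lower bounded. The system $c^{-1}\overline{T'}$ has entropy $\hh(T')/c\leq\hh(T)$. By Proposition~\ref{prop:cancel} it is a factor of $\overline T$, and it is isomorphic to $\overline T$ if equality holds.

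Conversely, suppose that $c^{-1}\overline{T'}$ is a measure preserving factor of $\overline T$ for some $c$. Then $\hh(T')/c\leq\hh(T)$, with equality in the case of an isomorphism. By Theorem~\ref{thm:similar}, $T'$ is of Farey type. By Lemma~\ref{lem:linear}, both $Z_p$ and $c^{-1}Z_{p'}$ are measure preserving factors of $\overline T\times B$. Corollary~\ref{cor:rigid} shows that $w'_n/w_n$ has bounded variation and limit $c$. \qed

\subsection{Proof of Corollary~\ref{cor:farey}}

Part (a) is Theorem~\ref{thm:iso} applied with the Farey map as the tower of Farey type.

For (b), put $e_k\coloneqq t_k-c\ln\frac{k+2}{k+1}$. Then $\sum_k|e_k|/\ln(k+2)<\infty$ and
\[
\frac{w_n}{\ln(n+1)}=c+\sum_{k\geq0}e_k\frac{\ind_{\{n>k\}}}{\ln(n+1)} .
\]
As a function of $n$, the $k$th term has variation at most $2|e_k|/\ln(k+2)$ and tends to zero. So the left-hand side has bounded variation and limit $c$. Hence $T$ is of Farey type, and Theorem~\ref{thm:iso} shows that $\hh(T)/c$ is a complete invariant among these towers.

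The $\alpha$-Farey map with tails $s/(n+s)$ is one of them, with $c=s$. Its Krengel entropy is the Shannon entropy $H_s$ of the law $p_n=s/((n-1+s)(n+s))$, which is continuous in $s$. We have $H_s/s\geq-p_2\ln(p_2)/s\to\infty$ as $s\to0$. As $s\to\infty$ we have $H_s=O(\ln s)$, by \eqref{eq:shannon} below. So $H_s/s$ takes every positive value.

In (c) we have $w_n=c\ln(n)+O(1)$, and therefore
\[
\varepsilon_n=\frac1{n\ln n}\left(1+\frac{\sin(\ln n)}{(\ln\ln n)^\gamma}+O\Big(\frac1{\ln n}\Big)\right).
\]
For the Farey map the same formula holds without the middle term. By Theorem~\ref{thm:similar} and Lemma~\ref{lem:basic}(1), the systems are similar exactly when $\sum_n|\sin(\ln n)|/(n\ln n\,(\ln\ln n)^\gamma)$ converges, that is, when $\gamma>1$. \qed

\section{Proof of Proposition~\ref{prop:cancel}}\label{sec:cancel}

We use Ornstein's theorem \cite{Or} and the following two results on probability preserving systems. Bernoulli shifts are allowed to be trivial.

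\begin{theorem}\label{thm:relative}
Let $Z$ be an ergodic probability preserving system of finite entropy.
\begin{enumerate}
\item \textup{(Austin \cite[Theorem~A]{Au}.)} Let $X$ be an ergodic extension of $Z$ and let $\delta>0$. There is an intermediate factor $\widetilde Z$ with $\hh(\widetilde Z)<\hh(Z)+\delta$ such that $X$ is isomorphic, over $\widetilde Z$, to the product of $\widetilde Z$ with a Bernoulli shift.
\item \textup{(Thouvenot \cite{Tho75}; see also \cite{Ki,Be}.)} Let $V$ be a factor of finite entropy of the product of $Z$ with a Bernoulli shift, and suppose that $V$ contains $Z$. Then $V$ is isomorphic, over $Z$, to the product of $Z$ with a Bernoulli shift.
\end{enumerate}
\end{theorem}

Part (2) is often stated for Bernoulli shifts on finite alphabets. It extends to $B$ because the relatively finitely determined property is preserved under limits of partitions \cite{Tho75}. The argument below is in the spirit of Thouvenot's work on the weak Pinsker property \cite{Tho77}. The additional point is to keep track of the return times.

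\begin{proof}[Proof of Proposition~\ref{prop:cancel}]
\emph{Step 1: small sets have return times of small entropy.} Comparison with the weights $6/(\pi n)^2$ shows that the Shannon entropy of an $\mathbb{N}$-valued variable $N$ satisfies
\begin{equation}\label{eq:shannon}
H(N)\leq2\,\EE\ln N+1 .
\end{equation}
Let $\int_Y\ln\varphi_Y\,\mathrm{d}\mu<\infty$ and $A\subset Y$. Let $N_A$ be the first return time to $A$ in $X_Y$. Then $\varphi_A$ is a sum of $N_A$ values of $\varphi_Y$, so it is at most $N_A$ times the largest of them. For every $M\geq1$, Kac's formula and Jensen's inequality give
\[
\int_A\ln\varphi_A\,\mathrm{d}\mu\leq\mu(A)\ln\frac{\mu(Y)}{\mu(A)}+\mu(A)\ln M+\int_{\{\varphi_Y>M\}}\ln\varphi_Y\,\mathrm{d}\mu .
\]
Hence $\mu(A)H(\varphi_A)\to0$ as $\mu(A)\to0$.

\emph{Step 2: a common extension of two small factors.} Put $\delta\coloneqq\hh(X')/6$. Choose $A$ with $0<\mu(A)<\delta$ and $\mu(A)H(\varphi_A)<\delta$. Apply Theorem~\ref{thm:relative}(1) to $X_A$ and its factor generated by $\varphi_A$, and form the tower with height $\varphi_A$ over the resulting factor. This yields a factor $Z$ of $X$, containing $A$, such that $\hh(Z)<2\delta$ and $X_A\cong Z_A\times B_1$ over $Z_A$. Here and below $B_1,B_2,\dots$ denote Bernoulli shifts. Choose $A'$ and $Z'$ in $X'$ in the same way.

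Identify $X\times B$ with $X'\times B$. After replacing $A'$ by one of its iterates, the set $D\coloneqq A\cap A'$ has positive measure. Let $V$ be the factor generated by $Z$ and $Z'$. Computing in the system induced on $A$, we see that adjoining $D$ to $Z$ increases the entropy by at most $\mu(A)\ln2$. The same holds for $Z'$. Both enlarged factors contain $D$, so their entropies are subadditive, as one sees by inducing on $D$. Hence
\[
\hh(V)\leq2(2\delta+\delta\ln2)<\hh(X').
\]

\emph{Step 3: both systems are Bernoulli over $V$.} By (P1), $V_A$ is a factor of $Z_A\times B_1\times B$ containing $Z_A$. By Theorem~\ref{thm:relative}(2), $V_A\cong Z_A\times B_2$ over $Z_A$. Since $\hh(V)<\hh(X)$, we have $\hh(B_2)<\hh(B_1)$. By Ornstein's theorem $B_1\cong B_2\times B_3$. Therefore $X_A\cong V_A\times B_3$ over $Z_A$. As $\varphi_A$ is measurable with respect to $Z_A$, the system $X$ is isomorphic to the tower over $V_A\times B_3$ with height $\varphi_A$.

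Now induce this tower on $D$. By (P1), the induced system is a factor of $V_D\times B$ containing $V_D$. By Theorem~\ref{thm:relative}(2), it is isomorphic over $V_D$ to $V_D\times B_4$. So $X$ is isomorphic to the tower over $V_D\times B_4$ with height $\varphi_D$, where $\varphi_D$ is a function on $V_D$ and
\[
\mu(D)\,\hh(B_4)=\hh(X)-\hh(V).
\]
Likewise, $X'$ is isomorphic to the tower over $V_D\times B_4'$ with the same height, where $\mu(D)\,\hh(B'_4)=\hh(X')-\hh(V)$. By Ornstein's theorem, $B_4'$ is a factor of $B_4$, and the two are isomorphic if $\hh(X)=\hh(X')$. The same then holds for the towers.
\end{proof}

\end{document}
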